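\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{probl}[thm]{Problem}
\newtheorem{claim}{Claim}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathrm{TT}}

\begin{document}

\title{\Large A short proof that polynomial inequalities in tournaments are undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Lin, Ma and Wei proved that no algorithm decides whether a polynomial inequality in digraph homomorphism densities holds for all tournaments. We deduce their theorem from the unsolvability of Hilbert's tenth problem in about one page. The point is that the arc density of a tournament determines its order, so that homomorphism densities can be converted back into integers. A separate argument shows that the asymptotic form of the problem is undecidable as well.
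\end{abstract}

\section{Introduction}

A {\it homomorphism} from a digraph $F$ to a digraph $T$ is a map $V(F)\to V(T)$ that sends arcs to arcs. We write $\hom(F,T)$ for the number of such maps, and call
\[
t(F,T):=\frac{\hom(F,T)}{|V(T)|^{|V(F)|}}
\]
the {\it homomorphism density} of $F$ in $T$. A {\it quantum digraph} is a finite formal sum $g=\sum_i c_iD_i$ of digraphs, and its density is $t(g,T):=\sum_i c_i\,t(D_i,T)$. The same definitions apply to undirected graphs.

A large part of extremal graph theory consists of inequalities between these quantities, and Lov\'asz~\cite{Lov} asked which density inequalities are valid. For homomorphism {\it numbers}, validity is undecidable by work of Ioannidis and Ramakrishnan~\cite{IR} in database theory. The corresponding statement for {\it densities} is considerably harder. It was proved for graphs by Hatami and Norine~\cite{HN}, and for graphs with real edge weights by Blekherman, Raymond and Wei~\cite{BRW}.

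Chen, Lin, Ma and Wei~\cite{CLMW} raised the question for {\it tournaments}, that is, loopless digraphs with exactly one arc between any two distinct vertices.

\begin{probl}[\cite{CLMW}]\label{prob}
Given a quantum digraph $g$, decide whether $t(g,T)\ge 0$ for every tournament $T$.
\end{probl}

They showed that this problem is undecidable. Their proof, the only earlier one known to us, builds necklace digraphs from a random tournament, confines ratios of their densities to a convex region with infinitely many extreme points, and approaches those points by host tournaments built from pseudorandom graphs. We give a proof that needs none of these steps.

\begin{thm}[Chen, Lin, Ma and Wei~\cite{CLMW}]\label{main}
The following problem is undecidable.
\begin{itemize}
\item[-] {\rm Instance:} Finite digraphs $D_1,\dots,D_k$ and integers $c_1,\dots,c_k$.
\item[-] {\rm Question:} Is $\sum_{i=1}^k c_i\,t(D_i,T)\ge 0$ for every tournament $T$?
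\end{itemize}
\end{thm}

The statement in~\cite{CLMW} allows real coefficients, and follows at once from this integer case. In extremal problems one often tolerates an error term $o(1)$, so we also prove the following supplement. It plays no part in the proof of Theorem~\ref{main}.

\begin{thm}\label{asym}
It is undecidable whether a given quantum digraph $g$ with integer coefficients satisfies $\liminf_{N\to\infty}t(g,T_N)\ge0$ for every sequence of tournaments $T_N$ with $|V(T_N)|\to\infty$.
\end{thm}

\section{Preliminaries, Proof Idea, and Organization}

\subsection{Notation}

Let $\N=\{0,1,2,\dots\}$ and $[s]=\{1,\dots,s\}$. All tournaments are finite and nonempty. We write $\TT_k$ for the transitive tournament on $k$ vertices; thus $\TT_1$ is a vertex and $\TT_2$ is an arc. A tournament is {\it strong} if it has a directed path from every vertex to every other. The {\it direct sum} $S_1\oplus\dots\oplus S_r$ of tournaments consists of disjoint copies of $S_1,\dots,S_r$ together with all arcs from $S_i$ to $S_j$ for $i<j$.

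A homomorphism between tournaments cannot identify two vertices, since the arc joining them would become a loop. Hence it is an isomorphism onto the subtournament induced by its image.

The product of digraphs is their disjoint union, extended bilinearly to quantum digraphs, and an empty product is read as $\TT_1$. We have $t(fg,T)=t(f,T)\,t(g,T)$ and $t(\TT_1,T)=1$. So every integer polynomial in densities is the density of an explicit quantum digraph with integer coefficients.

\subsection{The challenge and the proof idea}

The only external result in the proof is the unsolvability of Hilbert's tenth problem.

\begin{thm}[Matiyasevich~\cite{Mat}]\label{H10}
No algorithm decides, given $s\ge1$ and $p\in\Z[x_1,\dots,x_s]$, whether $p$ has a zero in $\N^s$.
\end{thm}

We follow the plan of Ioannidis and Ramakrishnan~\cite{IR}, as presented in~\cite[Section~1.1]{BRW}: replace the variables of a polynomial by homomorphism numbers that can be prescribed independently. The obstacle to doing this with densities is that they are not integers. The proofs in~\cite{HN,BRW,CLMW} all recover integrality from the extreme points of a convex region.

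Our observation is that for tournaments this obstacle disappears. Every tournament $T$ on $n$ vertices has exactly $\binom n2$ arcs, and therefore
\begin{equation}\label{key}
1-2\,t(\TT_2,T)=\frac1n.
\end{equation}
Dividing a density by a suitable power of the left-hand side gives back the homomorphism number. It then suffices to clear denominators.

\subsection{Organization}

Section~\ref{sec:red} derives Theorem~\ref{main} from \eqref{key} and Lemma~\ref{lem}, and Section~\ref{sec:lem} proves that lemma. These two sections are the whole proof. Theorem~\ref{asym} is proved in Appendix~\ref{app}.

\section{Proof of Main Theorem, assuming Main Lemma~\ref{lem}}\label{sec:red}

\begin{lem}[Main Lemma]\label{lem}
Given $s\ge1$, one can construct tournaments $F_1,\dots,F_s$, each on $m=s+4$ vertices, such that
\[
\big\{\big(\hom(F_1,T),\dots,\hom(F_s,T)\big): T\text{ is a tournament}\big\}=\N^s.
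\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{main}]
Given $p\in\Z[x_1,\dots,x_s]$, choose an integer $d\ge1$ large enough to write
\[
p^2-1=\sum_{|\alpha|\le d}c_\alpha\,x_1^{\alpha_1}\cdots x_s^{\alpha_s},
\]
where $\alpha\in\N^s$ and $|\alpha|=\alpha_1+\dots+\alpha_s$. The quantum digraph
\[
g:=\sum_{|\alpha|\le d}c_\alpha\,(\TT_1-2\,\TT_2)^{m(d-|\alpha|)}\,F_1^{\alpha_1}\cdots F_s^{\alpha_s}
\]
has integer coefficients and is computable from $p$. Let $T$ be a tournament on $n$ vertices and put $a_i=\hom(F_i,T)$. Then $t(F_i,T)=a_i/n^m$, so \eqref{key} gives
\[
t(g,T)=\sum_{|\alpha|\le d}c_\alpha\,\frac{1}{n^{m(d-|\alpha|)}}\cdot\frac{a_1^{\alpha_1}\cdots a_s^{\alpha_s}}{n^{m|\alpha|}}
=\frac{p(a_1,\dots,a_s)^2-1}{n^{md}}.
\]
Since $p(a_1,\dots,a_s)$ is an integer, $t(g,T)<0$ if and only if $p(a_1,\dots,a_s)=0$. By Lemma~\ref{lem}, the vector $(a_1,\dots,a_s)$ ranges over exactly $\N^s$ as $T$ varies. Hence $t(g,T)\ge0$ for all tournaments $T$ if and only if $p$ has no zero in $\N^s$. This is undecidable by Theorem~\ref{H10}.
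\end{proof}

\section{Proof of Main Lemma~\ref{lem}}\label{sec:lem}

\subsection{Constructing the tournaments $F_i$}

For disjoint tournaments $X$ and $Y$, form $\Delta(X,Y)$ by adding a new vertex $z$, the {\it root}, and all arcs from $z$ to $X$, from $X$ to $Y$, and from $Y$ to $z$. This tournament is strong, because every other vertex lies in a cyclic triangle with $z$.

\begin{claim}\label{root}
If each of $X,Y,X',Y'$ has at least two vertices, then every isomorphism from $\Delta(X,Y)$ to $\Delta(X',Y')$ maps the root to the root, $X$ onto $X'$, and $Y$ onto $Y'$.
\end{claim}

\begin{proof}
Deleting the root leaves a direct sum of two tournaments, which is not strong. Deleting any other vertex leaves a tournament of the form $\Delta(\cdot,\cdot)$, which is strong. So an isomorphism preserves the root, and hence also its out-neighborhood and its in-neighborhood.
\end{proof}

For $i\in[s]$, define the following strong tournament on $s+4$ vertices:
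\[
F_i:=\Delta(\TT_{i+1},\TT_{s+2-i}).
\]
As the orders are equal, any homomorphism $F_i\to F_j$ is an isomorphism. Claim~\ref{root} then forces $i=j$, and the map is the identity because transitive tournaments have no nontrivial automorphism. Thus
\begin{equation}\label{delta}
\hom(F_i,F_j)=\begin{cases}1&\text{if }i=j,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{The host tournament}

\begin{proof}[Proof of Lemma~\ref{lem}]
Homomorphism numbers belong to $\N$, which gives one inclusion. For the other, let $(a_1,\dots,a_s)\in\N^s$. Let $T$ be the direct sum, in any order, of a single vertex (to keep $T$ nonempty) and $a_j$ copies of $F_j$ for each $j\in[s]$. The image of a homomorphism $F_i\to T$ is strong, and no arc of $T$ returns to an earlier summand, so the image lies inside one summand. This summand is not the single vertex. By \eqref{delta},
\[
\hom(F_i,T)=\sum_{j=1}^s a_j\hom(F_i,F_j)=a_i.\qedhere
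\]
\end{proof}

The proof of Theorem~\ref{main} is now complete. We remark that Theorem~\ref{H10} remains true with $s=9$ fixed~\cite{Jones}. Hence Problem~\ref{prob} is already undecidable for polynomials in ten fixed densities: those of an arc and of nine tournaments on $13$ vertices.

\appendix

\section{Proof of the asymptotic version, Theorem~\ref{asym}}\label{app}

The negative values found in Section~\ref{sec:red} tend to $0$ as $n\to\infty$, so Theorem~\ref{asym} needs a different source of integrality. We take the use of necklaces and power sums of eigenvalues from~\cite{BRW,CLMW}, and the use of a penalty term from~\cite{HN}. In place of their convex regions we use a rounding estimate. Estimates of the same kind, with the same normalization, appear in work of Debus and Schabert~\cite{DS} on symmetric functions. Our hosts are transitive blow-ups of direct sums, which were used for another purpose by Kr\'al', Lamaison, Prorok and Shu~\cite{KLPS}.

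\begin{lem}\label{round}
Let $\lambda_1,\dots,\lambda_n\ge0$ be not all zero. Put $u_\ell=\sum_j\lambda_j^\ell$ and
\[
x=\frac{u_1^2}{u_2},\qquad \delta=\frac{u_1^3u_3}{u_2^3}-x.
\]
Then $x\ge1$, and $x$ is within distance $8\delta$ of an integer. If exactly $a$ of the $\lambda_j$ are nonzero and these are all equal, then $x=a$ and $\delta=0$.
\end{lem}

\begin{proof}
The bound $x\ge1$ and the last assertion are immediate. The numbers $\mu_j=\lambda_ju_1/u_2$ satisfy $\sum_j\mu_j=\sum_j\mu_j^2=x$ and $\sum_j\mu_j^3=x+\delta$, so
\[
x=\sum_j\mu_j(2-\mu_j)\qquad\text{and}\qquad\delta=\sum_j\mu_j(1-\mu_j)^2.
\]
If $0\le\mu<\frac12$, then $|\mu(2-\mu)|\le2\mu\le8\mu(1-\mu)^2$. If $\mu\ge\frac12$, then $|\mu(2-\mu)-1|=(1-\mu)^2\le2\mu(1-\mu)^2$. Summing over $j$, we see that $x$ is within $8\delta$ of $|\{j:\mu_j\ge\frac12\}|$.
\end{proof}

For $i\in[s]$, let $H_i=\Delta(X_i,Y_i)$, where $X_i$ is a direct sum of $i$ cyclic triangles and $Y_i$ is a direct sum of $s+1-i$ cyclic triangles. We call these $s+1$ triangles {\it basic}. Each $H_i$ has $h=3s+4$ vertices.

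For $\ell\in\{1,2,3\}$, the {\it necklace} $D_{i,\ell}$ consists of vertices $v_1,\dots,v_\ell$ and disjoint copies $L_1,\dots,L_\ell$ of $H_i-z$. Both $v_j$ and $v_{j+1}$ (indices modulo $\ell$) are joined to $L_j$ as the root $z$ is joined to $H_i-z$. Thus $D_{i,\ell}$ has $\ell h$ vertices, and $D_{i,1}=H_i$.

Given a tournament $T$ on $n$ vertices, let $B_i$ be the $0/1$ matrix with rows indexed by $v\in V(T)$ and columns indexed by maps $\psi:V(H_i-z)\to V(T)$, whose entry is $1$ exactly when extending $\psi$ by $z\mapsto v$ gives a homomorphism $H_i\to T$. Put $M_i=n^{-h}B_iB_i^{\mathsf T}$. Expanding the trace gives
\[
t(D_{i,\ell},T)=\operatorname{tr}(M_i^\ell)\qquad(\ell=1,2,3).
\]
The matrix $M_i$ is positive semidefinite. So when $t(D_{i,2},T)\ne0$, Lemma~\ref{round} applies to its eigenvalues, with $u_\ell=t(D_{i,\ell},T)$. We denote the resulting numbers by $x_i(T)$ and $\delta_i(T)$.

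\begin{lem}\label{blow}
For any positive integers $a_1,\dots,a_s$, there are tournaments $T_N$ with $|V(T_N)|\to\infty$ such that every $t(D_{i,\ell},T_N)$ is positive and independent of $N$, and $x_i(T_N)=a_i$ and $\delta_i(T_N)=0$ for all $i\in[s]$.
\end{lem}

\begin{proof}
Let $T_1$ be the direct sum of $a_j$ copies of $H_j$ for each $j\in[s]$. Since $H_i$ is strong, every homomorphism $H_i\to T_1$ is an isomorphism onto a summand. By Claim~\ref{root}, this summand is a copy of $H_i$ and the root is preserved. So $B_i$ has exactly $a_i$ nonzero rows. Their supports are disjoint, and each has size $|\mathrm{Aut}(H_i)|$. Hence $M_i$ is diagonal with exactly $a_i$ nonzero entries, all equal. Therefore $t(D_{i,\ell},T_1)>0$, $x_i(T_1)=a_i$ and $\delta_i(T_1)=0$.

Form $T_N$ by replacing each vertex of $T_1$ with a copy of $\TT_N$, orienting arcs between copies as in $T_1$. Let $\pi:V(T_N)\to V(T_1)$ be the projection. We claim that a map $\phi:V(H_i)\to V(T_N)$ is a homomorphism if and only if $\pi\circ\phi$ is one. The ``if'' part is clear. For the converse, let $\phi$ be a homomorphism; it is enough to show that $\pi\circ\phi$ is injective.

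Suppose that a fiber $U$ of $\pi\circ\phi$ contains distinct vertices $u,v$. We may assume that $u$ is not the root, so it lies in a basic triangle $C$. Say that a vertex {\it separates} two others if it sends an arc to exactly one of them. By the definition of $T_N$, the set $U$ induces a transitive tournament and contains every vertex separating two of its members. If $v\notin C$, then all arcs between $v$ and $C$ point the same way, so one of the two vertices of $C-u$ separates $u$ and $v$. Thus, whether or not $v\in C$, the set $U$ contains two vertices of $C$. The third vertex of $C$ separates these two, so $C\subseteq U$, contradicting transitivity. This proves the claim.

Since $D_{i,\ell}$ is a union of copies of $H_i$, the same equivalence holds for maps from $D_{i,\ell}$. All fibers of $\pi$ have equal size, so $t(D_{i,\ell},T_N)=t(D_{i,\ell},T_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{asym}]
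By Theorem~\ref{H10} and a shift of the variables, it is undecidable whether $p\in\Z[x_1,\dots,x_s]$ has a zero in positive integers. Let $q=p^2-1$, let $d\ge1$ be an integer bounding its degree, and let $c$ be $d$ times the sum of the absolute values of its coefficients. Define
\[
\overline q(x,\delta):=q(x)+8c\Big(2\sum_{i=1}^sx_i\Big)^d\sum_{i=1}^s\delta_i.
\]
After we substitute $x_i(T)$ and $\delta_i(T)$, the only denominators are powers of the $t(D_{i,2},T)$, each with exponent at most $d+3$. Hence
\[
\overline q\big(x(T),\delta(T)\big)\cdot\prod_{i=1}^st(D_{i,2},T)^{d+4}
\]
is an integer polynomial in the densities $t(D_{i,\ell},T)$, divisible by every $t(D_{i,2},T)$. Let $g$ be the corresponding quantum digraph. It is computable from $p$.

Suppose that $p$ has a zero $a$ in positive integers. Then $\overline q(a,0)=-1$, so $t(g,T_N)$ is a negative constant along the sequence given by Lemma~\ref{blow}.

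Suppose now that $p$ has no such zero. We show that $t(g,T)\ge0$ for every tournament $T$. If some $t(D_{i,2},T)$ vanishes, then $t(g,T)=0$. Otherwise write $x_i=x_i(T)$ and $\delta_i=\delta_i(T)$, and let $r_i$ be an integer nearest to $x_i$. Lemma~\ref{round} gives $1\le r_i\le2x_i$ and $|x_i-r_i|\le8\delta_i$. On the segment from $x$ to $r$, all coordinates lie in $[1,R]$ with $R=2\sum_ix_i$, so every partial derivative of $q$ has absolute value at most $cR^d$. By the mean value theorem,
\[
\overline q(x,\delta)\ge q(x)+cR^d\sum_{i=1}^s|x_i-r_i|\ge q(r)=p(r)^2-1\ge0,
\]
and so $t(g,T)\ge0$. Thus $g$ has the property in Theorem~\ref{asym} if and only if $p$ has no zero in positive integers.
\end{proof}

\end{document}
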